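# Slits and bookmarks: a short proof that filling plane curves and lifting immersed disks are NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein and Mumford proved that three problems are NP-complete: whether a plane curve bounds an immersed surface, whether it bounds one that lifts to an embedding in space, and whether a given immersed disk lifts. We give a simpler proof by two direct reductions. One rests on the triviality of coverings of a half-plane, the other on the intermediate value theorem. A small change to the second reduction also settles the problem they left open: it is NP-complete to decide whether a curve bounds an immersed *disk* that lifts.

## 1. Introduction

A *surface* is a compact 2-manifold with boundary. An *immersion* is a continuous, locally injective map $f:M\to\mathbb R^2$ from a surface. A *lift* of $f$ is a continuous height function $h:M\to\mathbb R$ such that $(f,h):M\to\mathbb R^3$ is injective. The resulting embedded surface is called a *generalized terrain*.

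A *curve* is a single closed polygonal curve with rational vertices whose self-intersections are transverse double crossings. It *bounds* $f$ if $f|_{\partial M}$ traces it once. An immersed disk is given by a triangulation and the rational images of its vertices.

**Theorem 1** (Eppstein and Mumford [2]). *The following problems are NP-complete.*

- **(a)** *Given a curve, does it bound an immersed surface?*
- **(b)** *Given a curve, does it bound an immersed surface that has a lift?*
- **(c)** *Given an immersed disk, does it have a lift?*

The paper [2] also treats families of curves, oriented or not, and arbitrary surfaces in (c). Their hardness follows from the cases above, and our proof of membership in NP covers them unchanged. The algorithms for cased curves and the counting bound in [2] are separate results, which we do not discuss.

### Previous work

Shor and Van Wyk [10] showed that one can decide in polynomial time whether a curve bounds an immersed disk. The only proof of Theorem 1 that I know is the original one. Later work gives criteria for lifting [5] and for extension [7], and proves hardness of lifting one dimension higher [1].

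For (a) and (b), the proof in [2] starts from planar 3-colourability and represents a planar graph by overlapping holes inside three large circles. Three lemmas about an equivalence relation on the holes recover the colouring, the last by a curve-shortening argument. The circles are then joined into one curve by strips. Two more lemmas, on cutting and uncrossing, show that the strips can be removed from any spanning surface.

For (c), the proof reduces Not-All-Equal 3SAT to a digraph partition problem, and that problem to lifting.

### What is new

1. **Parts (a) and (b).** We reduce directly from SAT and examine the unknown surface only over a half-plane that contains no joining strips. Gluing on patches there produces a trivial covering, whose layers give the satisfying assignment. This one observation replaces all five lemmas. No planar graph, curve shortening or uncrossing is needed.
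2. **Part (c).** We reduce directly from Betweenness with a single gadget, the *bookmark*. The vertical order of the sheets is itself the solution, so the digraph problem and its gadgets disappear.
3. **The open problem.** Section 6, which is not needed for Theorem 1, resolves the case marked as open in Figure 1 of [2].

**Theorem 2.** *It is NP-complete to decide whether a curve bounds an immersed disk that has a lift.*

We keep three ideas from [2]: holes that choose a sheet, strips that join curves, and tabs that cover a bridge between two sheets. We use none of that paper's results. Our encoding of SAT by lists is the standard one for list colouring of complete bipartite graphs (see [6]).

### Standard facts

We use the NP-completeness of SAT and of Betweenness ([8]; [4, problem MS1]). Betweenness asks whether $\{1,\dots,n\}$ has a linear order satisfying given conditions "$b$ is between $a$ and $c$", with $a,b,c$ distinct.

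We also use that a proper local homeomorphism of manifolds is a covering [3, §4], and that coverings of a plane or an open half-plane are trivial.

Finally, near its boundary an immersed surface occupies one side of its curve, and this side is constant along the curve. The curve determines the side: a lowest point of $f(M)$ must come from $\partial M$, so the surface lies above the lowest part of the curve.

## 2. Sheets with tabs

Both reductions start from lists $L_1,\dots,L_r\subseteq\{1,\dots,k\}$. Put $N=10(k+r)$ and $\varepsilon=1/(4k)$. Define a rectangle and $r$ *tabs* on top of it:

$$R=[-N,N]\times[-N,0],\qquad T_j=[10j,10j+6]\times[0,5].$$

To *thicken* a set by $\delta$ is to take its Minkowski sum with $[-\delta,\delta]^2$. For $1\le v\le k$, the *sheet* $S_v$ is the simple polygon

$$R\cup\bigcup_{j:\ v\in L_j}T_j\quad\text{thickened by }v\varepsilon .$$

If $v\in L_j$, then $R\cup T_j$ lies in the interior of $S_v$. Otherwise $S_v$ contains only the part of $T_j$ with $y\le v\varepsilon\le 1/4$.

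The thickening serves only for general position. The curves in Sections 3 and 4 are axis-parallel with pairwise disjoint parallel edges, so all their crossings are transverse double points. All constructions are explicit and take polynomial time.

## 3. Slits: hardness of (a) and (b)

Take a CNF formula with variables $x_1,\dots,x_n$ and $m$ clauses. Identify the literals with $1,\dots,k$, where $k=2n$, and put $r=n+m$. Let $L_i=\{x_i,\neg x_i\}$ for $i\le n$, and let $L_{n+1},\dots,L_r$ be the clauses. The formula is satisfiable if and only if

$$\text{there are } c_j\in L_j\ (1\le j\le r)\text{ such that } c_i\ne c_j\text{ whenever } i\le n<j. \tag{$*$}$$

Indeed, each variable chooses its false literal, and each clause chooses a true literal.

### The curve

Put $d_j=j+r$ for $j\le n$ and $d_j=j$ for $j>n$. The *slit* $H_j$ is the L-shaped path

$$(-r-1,\,-d_j)\ \to\ (10j+1,\,-d_j)\ \to\ (10j+1,\,2)$$

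thickened by $1/4$. The slits have two properties.

- **(i)** If $v\in L_j$, then $H_j$ lies in the interior of $S_v$. Otherwise the upper end of $H_j$ lies outside $S_v$.
- **(ii)** For $i<j$, the slits $H_i$ and $H_j$ meet exactly when $d_i>d_j$, that is, when $i\le n<j$. They then meet in the half-plane $x>0$.

```
                  x=0     T1      T2      T3
                   :    .---.   .---.   .---.
 .-----------------:----' # '---' # '---' # '--.
 |                 :      #       #       #    |
 |     ##o#################################    |  H3 (clause)
 |     ##|#######o#########       #            |  H1 (variable)
 |     ##|###o###|#################            |  H2 (variable)
 '--o----|---|---|-:---------------------------'
    |    |   |   | :
 ===+====+===+===+==  comb (o = tip of a tooth)
```
*Schematic picture, with the sheets superimposed and only one of their teeth drawn.*

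We join the polygons $H_1,\dots,H_r,S_1,\dots,S_k$ by a *comb* lying in $x\le0$. It consists of the bar $[-N,0]\times[-N-2,-N-1]$ and one rectangular tooth for each polygon. The tooth of the $i$-th polygon rises from the bar in the strip $-i\le x\le -i+\frac12$. For a slit, its tip lies on the upper edge of the horizontal arm. For a sheet, its tip lies on the bottom edge.

Traverse the boundary of the comb counterclockwise, replacing each tip by the rest of the boundary of its polygon. This gives a single curve $\gamma$. It runs counterclockwise around each sheet and clockwise around each slit.

We prove two implications, which together make both (a) and (b) NP-hard.

### If $(*)$ holds, then $\gamma$ bounds a surface with a lift

Take disjoint copies of the sheets, and remove the interior of each $H_j$ from sheet $c_j$. By (i) and (ii), the slits removed from any one sheet are disjoint and lie in its interior. Attach the comb along its tips. At each tip, the tooth and the sheet lie on opposite sides, so the result is an immersed surface bounded by $\gamma$.

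Put sheet $v$ at height $v$ and the bar at height $0$. On a tooth attached to sheet $v$, let the height rise linearly from $0$ at the bar to $v+\frac12$ at $y=-N-\frac12$, then fall linearly to $v$ at the tip.

All sheets lie in $y\ge-N-\frac14$. There the teeth have non-integer heights except at their tips, so they meet the sheets only where they are attached. The comb does not overlap itself. Hence these heights form a lift.

### If $\gamma$ bounds any immersed surface, then $(*)$ holds

**Lemma 3.** *Let $f:M\to\mathbb R^2$ be an immersion, and let $W$ be the plane or an open half-plane. Let $P_1,\dots,P_s$ be connected polygonal regions, closed in $W$, called patches. Suppose that $\partial M\cap f^{-1}(W)$ has components $\beta_1,\dots,\beta_s$, and that $f$ maps $\beta_i$ homeomorphically onto the boundary of $P_i$ in $W$, with $M$ on the side opposite to $P_i$.*

*Then gluing a separate copy of each $P_i$ to $f^{-1}(W)$ along $\beta_i$ gives a disjoint union of copies of $W$, called layers. Each patch lies in one layer, and patches in the same layer are disjoint as subsets of $W$.*

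*Proof.* The glued space maps to $W$. This map is a local homeomorphism, because the two pieces at each seam lie on opposite sides of it. It is proper, because it is proper on each of the finitely many pieces. So it is a covering, and hence trivial. The last sentence of the lemma holds because the copies of the patches are connected and pairwise disjoint. ∎

Suppose that $\gamma$ bounds $f:M\to\mathbb R^2$. The surface lies above the bottom edge of the bar, so it lies to the left of $\gamma$ throughout. Thus it lies on the inner side of each $\partial S_v$ and on the outer side of each $\partial H_j$.

Let $W=\{x>0\}$. The comb misses $W$, so in $W$ the curve consists of one arc for each sheet and one for each slit. Apply Lemma 3 with the patches

$$E_v=W\setminus\operatorname{int}S_v\qquad\text{and}\qquad H_j\cap W .$$

Over a distant point of $W$, the glued space has one point in each $E_v$ and no other points. So each layer contains exactly one $E_v$. Let $c_j$ be the literal $v$ such that $E_v$ shares a layer with $H_j\cap W$.

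These two patches are disjoint, so $c_j\in L_j$ by (i). If $i\le n<j$, the patches $H_i\cap W$ and $H_j\cap W$ meet by (ii). They therefore lie in different layers, and $c_i\ne c_j$. This is $(*)$. ∎

## 4. Bookmarks: hardness of (c)

Take a tree on $\{1,\dots,k\}$ with edges $e_1,\dots,e_r$, and lists $L_j$ containing neither end of $e_j$. We say that the sheets in $L_j$ *cover* $e_j$.

Start with disjoint copies of the sheets of Section 2. For each edge $e_j=pq$, join $S_p$ to $S_q$ by a Π-shaped *hinge* inside $T_j$. With $x$ measured from $10j$, the hinge consists of

$$\text{the posts }\ [1,2]\times[p\varepsilon,3],\ \ [4,5]\times[q\varepsilon,3]\quad\text{and the lintel }\ [1,5]\times[3,4].$$

Glue the feet of the posts to the top edges of $S_p$ and $S_q$ respectively. Disks joined by bands along a tree form a disk, so we obtain an immersed disk $D$.

**Lemma 4.** *$D$ has a lift if and only if the sheets can be linearly ordered so that no sheet lies between the ends of an edge that it covers.*

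*Proof.* Given a lift, order the sheets by their heights $z_v$ over the origin. Suppose that $u$ covers $e_j=pq$. Walk from the origin of $S_p$ through the hinge to the origin of $S_q$, staying over $R\cup T_j$. The projection of this walk is also a loop in $S_u$. The walk and the loop are disjoint in $D$, so their height difference never vanishes. Hence $z_u-z_p$ and $z_u-z_q$ have the same sign.

Conversely, given such an order, put each sheet $v$ and the posts standing on it at height $z_v$, the rank of $v$. On the middle part $2\le x\le4$ of each lintel, interpolate linearly between the heights of its posts. Different hinges do not overlap. A post is at a different height from every sheet but its own, which it meets only at its foot. The lintel of $pq$ overlaps only the sheets that cover $pq$, and their heights are not between $z_p$ and $z_q$. So this is a lift. ∎

Now take an instance of Betweenness on $\{1,\dots,n\}$. The condition "$b$ is between $a$ and $c$" says that neither $a$ nor $c$ is between the other two elements. So we may assume that all conditions have the form "$a$ is not between $b$ and $c$".

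Join $n$ sheets, the *pages* $1,\dots,n$, in a path. For each condition "$a$ is not between $b$ and $c$", add one sheet $t$, a *bookmark*, as follows:

> Join $t$ to $a$. Let $b$ and $c$ cover the edge $at$. Let $t$ cover every edge of the path.

Consider an order as in Lemma 4. Since $t$ covers the whole path, it is above all the pages or below them all. Since $b$ and $c$ cover $at$, each of them compares with $a$ as it does with $t$. Hence $a$ is above both $b$ and $c$, or below both. So the order of the pages satisfies every condition.

Conversely, take an order of the pages that satisfies every condition. Put each bookmark above all the pages if its page $a$ is above $b$ and $c$, and below all the pages otherwise. This order is as in Lemma 4.

Thus $D$ has a lift exactly when the instance is solvable. ∎

## 5. Membership in NP

**Surfaces.** Given a curve with $e$ edges, triangulate a large triangle around it so that the curve lies in the 1-skeleton. If the curve bounds $f:M\to\mathbb R^2$, this triangulation pulls back to $M$. The number of preimages of a point is zero far away and changes by one across the curve. So each triangle has at most $e$ copies in $M$.

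The triangulated $M$ is therefore a certificate of polynomial size. One checks that it is a surface, that each vertex star maps injectively, and that its boundary traces the curve.

**Lifts.** We may assume that $f$ is simplicial; in (c), first subdivide by overlaying the images of the triangles. Two distinct simplices with the same image are disjoint, since stars map injectively. So a lift puts one strictly above the other throughout.

This remains true if we replace the vertex heights by their ranks and interpolate linearly (compare [5]). These ranks are a certificate, checked by comparing pairs of simplices with the same image.

This completes the proof of Theorem 1. ∎

## 6. The open case: proof of Theorem 2

Membership in NP follows from Section 5, since we can also check that $M$ is a disk.

For hardness, the obstacle is that the boundary of $D$ may bound other immersed disks. We exclude them by crossing the posts. In each hinge, replace the posts by two parallelograms:

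- $A$, with foot $[1,2]\times\{p\varepsilon\}$ and top $[4,5]\times\{3\}$;
- $B$, with foot $[4,5]\times\{q\varepsilon\}$ and top $[1,2]\times\{3\}$.

They overlap but are not glued to each other. Each slanted edge of $A$ crosses each slanted edge of $B$ in the region $1<y<3$, and the boundary is still in general position.

Call the new disk $D'$. Lemma 4 holds for $D'$ with the same proof, because the two posts are placed at different constant heights. Theorem 2 therefore follows from the reduction in Section 4 and the next lemma. Its proof uses horizontal slicing, in the spirit of [9].

**Lemma 5.** *Every immersed surface $M$ bounded by the boundary curve of $D'$ is a copy of $D'$.*

*Proof.* The surfaces $M$ and $D'$ lie on the same side of the curve.

Consider an open horizontal slab containing no vertex of the curve. The preimage in $M$ of a horizontal line in the slab is a disjoint union of segments, each mapped injectively. As the line moves, their endpoints slide along edges of the curve. So over the slab, $M$ is a disjoint union of trapezoids, and the left and right edges of any one trapezoid do not cross there.

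Fix a hinge. Over $3<y<4$, the vertical edges of the lintel bound the same trapezoid, because the top edge of the lintel joins them. Let $\sigma\subset M$ be the bottom side of this trapezoid. It joins the boundary points over $(1,3)$ and $(5,3)$.

Over $\frac14<y<3$, consider the trapezoid whose left edge is that of $B$. Its top side starts at the left end of $\sigma$ and follows $\sigma$, by local injectivity. It cannot pass the right end of $\sigma$, where the surface ends. So the right edge of this trapezoid ends on $[1,5]\times\{3\}$, and must be the right edge of $A$ or of $B$. The former crosses the left edge of $B$. Hence the trapezoid is the part of $B$ in the slab.

The same holds for $A$ by symmetry. The boundary edge from $(2,3)$ to $(4,3)$ then also follows $\sigma$. Thus the part of each hinge above $y=\frac14$ occurs in $M$ exactly as in $D'$.

Cut off all hinges above $y=\frac12$. What remains of $D'$ is a disjoint union of $k$ simple polygons $S'_v$, the sheets with their stumps. What remains of $M$ has the same boundary curves and lies on the same side of them.

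Apply Lemma 3 to this remainder of $M$, with $W=\mathbb R^2$ and the patches $\mathbb R^2\setminus\operatorname{int}S'_v$. Looking over a distant point shows that each layer contains exactly one patch. So the remainder consists of one copy of each $S'_v$. Gluing the hinges back gives $D'$. ∎
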